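\documentclass[10pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\B}{\mathfrak{B}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\mincsp}[1]{\textnormal{\textsc{MinCSP}}(#1)}
\newcommand{\djcut}{\textnormal{\textsc{Disjunctive Multicut}}}
\newcommand{\hs}{\textnormal{\textsc{Hitting Set}}}
\DeclareMathOperator{\cost}{cost}

\title{Parameterized Approximation of MinCSP\\ over Primitive Homogeneous Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The parameterized complexity of infinite-domain MinCSP has so far been classified one base structure at a time, beginning with the work of Osipov and Wahlstr\"om on $(\NN,=)$. We prove a dichotomy for constant-factor FPT-approximation that holds uniformly over all finitely bounded homogeneous structures that are primitive and lack the strict order property. These include the random graph, the Henson graphs, random hypergraphs and the random tournament.

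Let $\Gamma$ be a model-complete core over such a structure, containing equality. If $\Gamma$ has bounded strict width, then $\mincsp{\Gamma}$ reduces to \djcut\ and has a constant-factor FPT-approximation. Otherwise it has no such approximation under ETH. If moreover the structure has no algebraicity, as in all the examples above, then the hard cases are \hs-hard and admit no FPT-approximation with any computable ratio unless $\mathrm{FPT}=\mathrm{W}[1]$. The proof needs no classification of the underlying decision problems. We also give an algebraic necessary condition for approximability that applies to every $\omega$-categorical core with equality.
\end{abstract}

\section{Introduction}

A \emph{constraint language} $\Gamma$ is a finite set of relations over a domain $D$. In $\mincsp{\Gamma}$ we are given constraints with relations from $\Gamma$ and a parameter $k$, and we ask for an assignment violating at most $k$ of them. For $D=\{0,1\}$ it is known which languages give fixed-parameter tractable (FPT) problems~\cite{KKPW} and which give problems with a constant-factor FPT-approximation~\cite{BEM}.

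Problems such as \textsc{Multicut} and \textsc{Directed Feedback Arc Set} call for an infinite domain. The usual framework takes the relations of $\Gamma$ to be first-order definable in a finitely bounded homogeneous structure $\B$~\cite{Book}. Osipov and Wahlstr\"om~\cite{OW} proposed to study the parameterized complexity of MinCSP in this framework, and settled the case $\B=(\NN,=)$. They found that every nontrivial equality language with a constant-factor FPT-approximation owes it to a single cut problem, \djcut, and that the other languages are at least as hard as \hs. Their argument uses the CSP dichotomy for $(\NN,=)$ and a detailed description of the relations that equality languages can define.

That route does not scale. There are infinitely many base structures, such descriptions are available for few of them, and the CSP dichotomy for the framework, the Bodirsky--Pinsker conjecture, is open. We show that the approximation question can be answered without these tools. The dichotomy of~\cite{OW} turns out to depend on two general features of $(\NN,=)$: it defines no nontrivial equivalence relation on its elements, and it defines no order with an infinite chain. Under these two assumptions, \djcut\ accounts for every approximable case, however complicated the structure is otherwise.

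\subsection{Related work}

Other infinite-domain classifications for MinCSP cover the point algebra~\cite{OPW} and the basic relations of Allen's interval algebra~\cite{Allen}. Each concerns a fixed structure and a fixed finite list of relations. For finite domains, Dalmau, Krokhin and Manokaran~\cite{DKM} showed that near-unanimity polymorphisms are necessary for polynomial-time constant-factor approximation. The infinite-domain counterpart of having such a polymorphism is \emph{bounded strict width}~\cite{BD}.

The closest structural results are those of Wrona~\cite{Wrona}, Nagy and Pinsker~\cite{NP}, and Nagy, Pinsker and Wrona~\cite{NPW}. They show that bounded strict width, or a chain of quasi J\'onsson operations, excludes certain cyclic implications and so bounds the relational width. Their base structures satisfy conditions such as neoliberality and finite duality, and MinCSP is not considered. Dorochko and Wrona~\cite{DW} use implications to prove that the CSP of every first-order expansion of a finitely bounded homogeneous model-complete core is first-order definable or L-hard. All our languages contain equality and lie on the L-hard side of that dichotomy.

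Section~\ref{sec:obs} follows the strategy of these papers: shrink a locally consistent instance until a cyclic implication appears, and find a repetition in a large tree-like obstruction. What we add is a determination of all such cycles under a hypothesis that comes from the complexity of MinCSP, including control over derived equalities.

\subsection{Our results}

A structure is \emph{primitive} if it defines no nontrivial equivalence relation on its elements, and \emph{NSOP} if it defines no partial order on tuples with an infinite chain. A \emph{core over $\B$} is a finite language of relations definable in $\B$ that contains equality and pp-defines every orbit of tuples. Precise definitions are in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $\B$ be an infinite finitely bounded homogeneous structure that is primitive and NSOP, and let $\Gamma$ be a core over $\B$.
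\begin{enumerate}
\item If $\Gamma$ has bounded strict width, then $\mincsp{\Gamma}$ reduces to \djcut\ with a constant-factor loss, and has a constant-factor FPT-approximation.
\item Otherwise $\mincsp{\Gamma}$ has no constant-factor FPT-approximation under ETH. If in addition $\B$ has no algebraicity, then $\mincsp{\Gamma}$ is \hs-hard.
\end{enumerate}
\end{theorem}

Primitive NSOP structures without algebraicity include $(\NN,=)$, the random graph, the $K_n$-free Henson graphs, the random $r$-uniform hypergraphs, the random tournament and the Henson digraphs given by finitely many forbidden tournaments. More generally, they include every infinite transitive finitely bounded structure with free amalgamation (see~\cite{Conant,Mac}).

For an example, take the random graph with its edge relation $E$, its non-edge relation $N$ and equality. Adding the clause $E(x,y)\lor E(u,v)$ gives an approximable problem. Adding the implication $E(x,y)\to E(x',y)$ instead gives a \hs-hard one.

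The algorithm rests on a structure theorem, proved in Section~\ref{sec:class}. In the setting of Theorem~\ref{thm:main}, bounded strict width is equivalent to the following property: \emph{once the explicit equalities of an unsatisfiable instance are contracted, a constant number of its constraints are already unsatisfiable.} Thus chains of equalities are the only way for information to travel far.

For the best-known base structures, the assumption of being a core can be removed.

\begin{corollary}\label{cor:graphs}
Let $\Gamma$ be a finite language that contains equality and is first-order definable in the random graph or in a Henson graph. Then $\mincsp{\Gamma}$ has a constant-factor FPT-approximation or is \hs-hard.
\end{corollary}

Two of our lower bounds need neither finite boundedness nor NSOP. The first applies to every $\omega$-categorical structure.

\begin{theorem}\label{thm:jonsson}
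Let $\Gamma$ be a core over an $\omega$-categorical structure, and suppose that $\mincsp{\Gamma}$ has a constant-factor FPT-approximation. Assuming ETH, for every finite $F\subseteq D$ there are polymorphisms $f_1,\dots,f_n$ of $\Gamma$ such that for all $x,y\in F$,
\[
f_i(x,x,y)=x,\qquad f_1(x,y,x)=x,\qquad f_i(x,y,y)=f_{i+1}(x,y,x),\qquad f_n(x,y,y)=y.
\]
\end{theorem}

Up to the order of the arguments, these are the directed J\'onsson identities~\cite{KKMM}. The second lower bound covers the homogeneous $C$-relation of phylogeny constraints, as well as betweenness and the cyclic order on $\QQ$.

\begin{proposition}\label{prop:order}
Let $\B$ be $\omega$-categorical, with no invariant preorder on $D$ other than equality and $D^2$. Suppose that some partial order on $D$ with an infinite chain is definable with parameters. Then $\mincsp{\Gamma}$ is \hs-hard for every core $\Gamma$ over $\B$.
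\end{proposition}

\paragraph{Roadmap.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:class} derives the classification from statements that are proved afterwards. Section~\ref{sec:red} gives the reductions, Sections~\ref{sec:expr} and~\ref{sec:obs} prove the structure theorem, and Section~\ref{sec:disc} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Structures.}
Throughout, $\B$ has a countably infinite domain $D$ and is \emph{$\omega$-categorical}: its automorphism group has finitely many orbits on $D^n$ for each $n$. A relation is \emph{invariant} if it is a union of orbits, equivalently if it is first-order definable without parameters. A tuple is \emph{injective} if its entries are distinct, and an orbit is injective if its tuples are.

The structure $\B$ is \emph{homogeneous} if isomorphisms between finite substructures extend to automorphisms. It is \emph{finitely bounded} if its signature is finite and its finite substructures are described by finitely many forbidden induced substructures, its \emph{bounds}. It is \emph{primitive} if equality and $D^2$ are the only invariant equivalence relations on $D$. In that case the automorphism group is transitive. It is \emph{NSOP} if no definable partial order on tuples has an infinite chain. It has \emph{no algebraicity} if, for every finite $A\subseteq D$, each element outside $A$ has an infinite orbit under the automorphisms fixing $A$ pointwise.

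For $B\subseteq D^m$ and $I\subseteq[m]$, we write $\eta_I$ for the equivalence relation of agreeing on all coordinates in $I$. It is understood as a relation on $B$, and $\eta_j=\eta_{\{j\}}$. We write $\rho^*$ for the reflexive transitive closure of $\rho$.

\begin{observation}\label{obs:join}
Let $\B$ be primitive and NSOP. Then the only invariant preorders on $D$ are equality and $D^2$. If $\gamma$ is an invariant preorder on a nonempty invariant relation $B$ and $\gamma\not\subseteq\eta_j$, then $(\gamma\cup\eta_j)^*=B^2$.
\end{observation}
\begin{proof}
Suppose that $x$ is strictly below $y$ in an invariant preorder, and let $g$ be an automorphism with $g(x)=y$. Then $x,g(x),g^2(x),\dots$ is an infinite strict chain. So invariant preorders are symmetric, and primitivity gives the first claim. The preorder $(\gamma\cup\eta_j)^*$ contains $\eta_j$, so it is the preimage of an invariant preorder on the $j$th projection of $B$, which is $D$. This preorder is not equality, so it is $D^2$.
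\end{proof}

\paragraph{Constraint satisfaction.}
As in~\cite{OW}, constraints may be \emph{soft} or \emph{crisp}. We let $\cost(I)$ be the least number of soft constraints violated by an assignment that satisfies all crisp ones. We assume that languages contain no empty relation, since constraints on such a relation can be accounted for in advance.

A relation is \emph{pp-definable} in $\Gamma$ if it is defined by an existentially quantified conjunction of atoms over $\Gamma$ and equality. Such a relation can be used in crisp constraints by substituting its definition. A relation is pp-definable in an $\omega$-categorical language if and only if it is preserved by all polymorphisms~\cite{BN}. Since there are finitely many invariant relations of each arity, every pp-definable binary relation $\rho$ on tuples has an idempotent power under composition. In particular, $\rho^*$ is pp-definable when $\rho$ is reflexive.

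A \emph{core over $\B$} is a finite language of invariant relations that contains equality and pp-defines all orbits. Equivalently, it is a model-complete core with equality that has the same automorphisms as $\B$. Every $\omega$-categorical language is homomorphically equivalent to a model-complete core~\cite{Cores}, and this does not change the cost of any instance. So our hypotheses are really hypotheses on the automorphism group of the core of a language.

A relation is \emph{$\ell$-decomposable} if it contains every tuple whose subtuples of length at most $\ell$ all extend to tuples of the relation. A language has \emph{bounded strict width} if for some $\ell$ all its pp-definable relations are $\ell$-decomposable. For cores this is equivalent to having a quasi near-unanimity polymorphism~\cite{BD,Book}.

\paragraph{Approximation.}
An FPT-approximation with factor $c$ distinguishes $\cost(I)\le k$ from $\cost(I)>ck$ in time $f(k)|I|^{O(1)}$. We call a problem \emph{\hs-hard} if \hs\ reduces to it in polynomial time with the optimum preserved up to a constant factor. Such a problem has no constant-factor FPT-approximation unless $\mathrm{FPT}=\mathrm{W}[2]$~\cite{LRSW}. It has none with any computable ratio $g(k)$ unless $\mathrm{FPT}=\mathrm{W}[1]$~\cite{KLM}.

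A hitting set is \emph{exact} if it meets every set of the system exactly once. We use the result of Guruswami et al.\ on \textsc{Exact Cover} in its dual form.

\begin{theorem}[\cite{PIH}]\label{thm:exact}
Assuming ETH, for every constant $c\ge1$, no FPT algorithm distinguishes set systems with an exact hitting set of size $k$ from those with no hitting set of size at most $ck$.
\end{theorem}

\paragraph{Graph separation.}
An instance of \djcut\ is a graph, in which some vertices may be undeletable, together with a collection of lists of vertex pairs. A solution is a set of deletable vertices that separates at least one pair in every list. Deleting $s$ or $t$ counts as separating $st$, and pairs $ss$ are allowed.

\begin{theorem}[\cite{OW}]\label{thm:djcut}
For every constant $d$, \djcut\ with lists of length at most $d$ has a constant-factor FPT-approximation parameterized by the solution size.
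\end{theorem}

\section{The Classification}\label{sec:class}

This section introduces the two notions on which the classification depends, and assembles the proof. From now on $\Gamma$ is a core over $\B$, and ``pp-definable'' refers to $\Gamma$.

\subsection{Hard cases}

\begin{definition}
A \emph{switch} consists of a pp-definable relation $R\subseteq D^m\times D^p\times D^m$ and tuples $a,b\in D^m$ and $c,d\in D^p$ such that
\[
(a,c,a),\quad (b,c,b),\quad (a,d,b)\ \in R,
\]
and there is no directed path from $a$ to $b$ in the digraph $R_c=\{(x,x'):(x,c,x')\in R\}$. The switch is \emph{tolerant} if also $(a,d,a)\in R$.
\end{definition}

Think of a chain of $R$-constraints leading from $a$ to $b$. It cannot be satisfied while all the middle arguments equal $c$, but changing any one of them to $d$ makes it satisfiable. A tolerant switch allows several of them to be changed at once. In algebraic terms, a switch witnesses a failure of J\'onsson absorption~\cite{BK,KKMM}.

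\begin{lemma}[Section~\ref{sec:hard}]\label{lem:hard}
If $\Gamma$ has a switch, then $\Gamma$ does not have bounded strict width, and $\mincsp{\Gamma}$ has no constant-factor FPT-approximation under ETH. If $\Gamma$ has a tolerant switch, then $\mincsp{\Gamma}$ is \hs-hard.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:jonsson}]
Enumerate $F^2$. Let $a=c$ be the tuple of first entries and $b=d$ the tuple of second entries. Let $R$ consist of the images of $(a,c,a),(b,c,b),(a,d,b)$ under all ternary polymorphisms. Then $R$ contains these three tuples and is preserved by all polymorphisms, so it is pp-definable. By Lemma~\ref{lem:hard} there is no switch, so $R_c$ has a path from $a$ to $b$. Each arc of the path comes from a polymorphism $f$ with $f(c,c,d)=c$, and leads from $f(a,b,a)$ to $f(a,b,b)$. These polymorphisms satisfy the required identities.
\end{proof}

\begin{lemma}[Section~\ref{sec:alg}]\label{lem:alg}
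If $\B$ is primitive and NSOP and $\Gamma$ has no switch, then $\B$ has no algebraicity.
\end{lemma}

\subsection{Approximable cases}

Let $\B$ be finitely bounded and homogeneous. Fix $w\ge2$ that is at least the arity of every relation of $\B$ and of $\Gamma$, and at least the size of every bound of $\B$.

A nonempty relation \emph{forces} $x=y$ if its coordinates $x$ and $y$ agree in all its tuples. It is \emph{irredundant} if it forces no equality between different coordinates. Let $\Gamma^\circ$ be the finite language of all irredundant pp-definable relations of arity at most $w$. By choosing a representative in each class of forced equalities, we can write every relation of $\Gamma$ as a conjunction of at most $w-1$ equalities and one atom over $\Gamma^\circ$.

\begin{definition}
The language $\Gamma$ has \emph{bounded obstructions} if there is an $N$ such that every unsatisfiable instance over $\Gamma^\circ$ contains an unsatisfiable subinstance with at most $N$ constraints. Variables may be repeated within a constraint.
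\end{definition}

\begin{theorem}[Sections~\ref{sec:expr} and~\ref{sec:obs}]\label{thm:structure}
Let $\B$ be finitely bounded, homogeneous, primitive and NSOP, with no algebraicity. If $\Gamma$ has no tolerant switch, then $\Gamma$ has bounded obstructions.
\end{theorem}

\begin{lemma}[Section~\ref{sec:easy}]\label{lem:easy}
If $\Gamma$ has bounded obstructions, then $\Gamma$ has bounded strict width, and $\mincsp{\Gamma}$ reduces in polynomial time to \djcut\ with lists of constant length, preserving the optimum up to a constant factor.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\Gamma$ has bounded strict width. By Lemma~\ref{lem:hard} it has no switch, so $\B$ has no algebraicity by Lemma~\ref{lem:alg}. Theorem~\ref{thm:structure} gives bounded obstructions, and Lemma~\ref{lem:easy} and Theorem~\ref{thm:djcut} give the algorithm. Together with Lemma~\ref{lem:easy}, this also shows that bounded strict width and bounded obstructions are equivalent.

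Suppose now that $\Gamma$ does not have bounded strict width. If $\B$ has algebraicity, then $\Gamma$ has a switch by Lemma~\ref{lem:alg}. If $\B$ has no algebraicity, then $\Gamma$ has a tolerant switch by Theorem~\ref{thm:structure} and Lemma~\ref{lem:easy}. In both cases Lemma~\ref{lem:hard} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graphs}]
By~\cite{BP,BMPP}, either $\Gamma$ has a constant endomorphism, or it is homomorphically equivalent to a model-complete core whose automorphism group contains that of the base graph. In the first case every instance has cost zero. In the second case the group is, by Thomas's classification~\cite{Thomas} and~\cite{BMPP}, that of the base graph, of $(\NN,=)$, of the generic two-graph, or of the random graph or generic two-graph up to complementation.

All of these are groups of finitely bounded homogeneous structures. For the last two, use the relation stating that two pairs, respectively triples, have the same edge status. Primitivity, NSOP and the absence of algebraicity pass to reducts. Hence Theorem~\ref{thm:main} applies.
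\end{proof}

\section{Reductions}\label{sec:red}

\subsection{Hardness from Hitting Set}\label{sec:hard}

The construction generalizes the chain of $\mathsf{ODD}_3$-constraints used in~\cite{OW}.

\begin{proof}[Proof of Lemma~\ref{lem:hard}]
Consider the relation on $x_0,y_1,\dots,y_n,x_n$ defined by
\[
\exists x_1,\dots,x_{n-1}\ \bigwedge_{i=1}^n R(x_{i-1},y_i,x_i).
\]
It does not contain $(a,c,\dots,c,b)$, but contains every tuple obtained from it by replacing one block $c$ by $d$. So it is not $(n-1)$-decomposable. As $n$ is arbitrary, $\Gamma$ does not have bounded strict width.

Now take a system of nonempty subsets of $[n]$, and build an instance $I$ as follows.
\begin{enumerate}
\item Introduce tuples of variables $\hat a,\hat b,\hat c$, with a crisp constraint placing $(\hat a,\hat b,\hat c)$ in the orbit of $(a,b,c)$.
\item For every $i\in[n]$, introduce a $p$-tuple $y_i$ and the $p$ soft equalities $y_i=\hat c$.
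\item For every set $\{i_1,\dots,i_\ell\}$ of the system, add crisp constraints $R(x_{t-1},y_{i_t},x_t)$ for $t\in[\ell]$. Here $x_0=\hat a$, $x_\ell=\hat b$, and the other $x_t$ are fresh.
\end{enumerate}
Consider an assignment of finite cost. After applying an automorphism, it maps $(\hat a,\hat b,\hat c)$ to $(a,b,c)$. Since $R_c$ has no path from $a$ to $b$, the indices $i$ with $y_i\neq c$ form a hitting set. Its size is at most the cost of the assignment.

Conversely, given a hitting set $X$, assign $d$ to $y_i$ for $i\in X$ and $c$ to the other $y_i$. In each chain, use the value $a$ before the last element of $X$ and the value $b$ after it. This satisfies the chain if $X$ is exact or the switch is tolerant, and then $\cost(I)\le p|X|$. The first case gives the lower bound under ETH by Theorem~\ref{thm:exact}. The second gives \hs-hardness.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:order}]
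Let $c$ be the tuple of parameters. By Ramsey's theorem, the chain contains a strictly monotone sequence $a_0,a_1,\dots$ such that all tuples $(a_i,c,a_j)$ with $i<j$ lie in one orbit $O$. The digraph $O_c$ is acyclic.

Let $P(x,x')\equiv\exists y\,O(x,y,x')$, and let $P^L$ be an idempotent power. It is transitive and contains $(a_0,a_L)$, so its union with equality is the full preorder. Hence $P^L=P^L\circ P^L=D^2$. Let $R(x,y,x')$ state that there is a walk of $L$ steps of $O$ from $x$ to $x'$ whose middle arguments are the $L$ blocks of $y$.

Given a set system on $[n]$, introduce $\hat c$ in the orbit of $c$, and soft equalities $y_i=(\hat c,\dots,\hat c)$ for $i\in[n]$. For each set, add a crisp closed walk. It has, for each element $i$ of the set, an $R$-step with middle argument $y_i$ followed by an $O$-step with middle argument $\hat c$. As $O_c$ is acyclic, the indices $i$ with a violated soft equality form a hitting set.

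Conversely, put $M=n(L+1)$ and choose $d$ with $(a_M,d,a_0)\in R$. Assign $d$ to the $y_i$ of a hitting set, and let each of their $R$-steps lead from $a_M$ to $a_0$. Between two consecutive such steps of a closed walk there are at least $1$ and at most $M$ steps of $O_c$. They can be satisfied by a subsequence leading from $a_0$ to $a_M$. Each element of the hitting set costs a constant.
\end{proof}

\subsection{Reduction to Disjunctive Multicut}\label{sec:easy}

\begin{proof}[Proof of Lemma~\ref{lem:easy}]
Let $N$ bound the size of obstructions. Split each constraint of an instance $I$ into equalities and one $\Gamma^\circ$-constraint, all soft or all crisp according to the original. The new instance $I'$ satisfies $\cost(I)\le\cost(I')\le w\cost(I)$.

Create an undeletable vertex for each variable of $I'$. For each constraint $e$, create a vertex $z_e$, which is deletable if and only if $e$ is soft. If $e$ is an equality, join $z_e$ to its two variables. Consider every set $Q$ of at most $N$ constraints over $\Gamma^\circ$, and every set $\Pi$ of pairs of variables of $Q$ such that $Q$ is unsatisfiable after the pairs in $\Pi$ are identified. For each of these, create the list
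\[
\Pi\ \cup\ \{z_ez_e: e\in Q\}.
\]
There are polynomially many lists, they have constant length, and they can be found using a fixed finite table.

Let $X$ be a set of soft constraints. If deleting their vertices separates no pair of some list, then $I'-X$ is clearly unsatisfiable. Conversely, suppose that $I'-X$ is unsatisfiable. Contracting its equalities gives an unsatisfiable instance over $\Gamma^\circ$, which contains an unsatisfiable set $Q$ of at most $N$ constraints. Let $\Pi$ consist of the pairs of variables of $Q$ that were identified. No pair in the list of $Q$ and $\Pi$ is separated. So the optimum of the cut problem is $\cost(I')$.

It remains to prove bounded strict width. Let $\ell=\max(2,Nw)$, let $\varphi(x_1,\dots,x_n)$ be a pp-formula, and let $t$ be a tuple whose subtuples of length at most $\ell$ all extend to solutions. Split the atoms of $\varphi$ as above and contract the equalities. Since pairs extend, free variables that are contracted together have the same value in $t$. Next merge all free variables with the same value in $t$. For every set of at most $w$ of the resulting free variables, add the constraint that they lie in the injective orbit prescribed by $t$.

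If this instance over $\Gamma^\circ$ is satisfiable, then by homogeneity an automorphism maps a solution to one extending $t$, as required. Otherwise some $N$ or fewer of its constraints are unsatisfiable. For each of their at most $Nw$ argument positions that holds a free variable, select an $x_i$ that occupied this position before the merging. For the added orbit constraints, any representative will do. A solution of $\varphi$ that agrees with $t$ on the selected variables satisfies all these constraints, a contradiction.
\end{proof}

\section{Expressive Power in the Absence of Switches}\label{sec:expr}

In this section $\B$ is primitive and NSOP. In Sections~\ref{sec:forced}--\ref{sec:derived} we also assume that \emph{$\B$ has no algebraicity and $\Gamma$ has no tolerant switch}. We show that a relation which can be iterated carries no information apart from equalities between coordinates, and that equalities cannot be derived from irredundant constraints.

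\subsection{Forced equalities}\label{sec:forced}

\begin{lemma}\label{lem:gadget}
There are no pp-definable relation $S(x,y,\bar z)$, tuples $c,d$ and elements $a\ne b$ such that
\begin{itemize}
\item $a$ occurs in neither $c$ nor $d$,
\item $S(x,y,c)$ implies $x=y$, and
\item $S(a,a,c)$ and $S(a,b,d)$ hold.
\end{itemize}
\end{lemma}
\begin{proof}
As there is no algebraicity, some automorphism fixes $b$, $c$ and $d$ and moves $a$ to $a'\neq a$. Define
\[
R(x,\bar z,x')\equiv\exists y\,\bigl(S(x,y,\bar z)\land S(x',y,\bar z)\bigr).
\]
This relation contains $(a,c,a)$, $(a',c,a')$, $(a,d,a)$ and $(a,d,a')$, and all arcs of $R_c$ are loops. This is a tolerant switch.
\end{proof}

\begin{lemma}\label{lem:orbit}
Let $B$ be a pp-definable relation that does not force $x=y$, and let $O$ be an injective orbit of pairs. If $B\land O(u,v)$ is nonempty, then it does not force $x=y$.
\end{lemma}
\begin{proof}
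Suppose that it does. Take a tuple $t$ in it and put $a=t_x=t_y$. Since $t_u\neq t_v$, we may assume $t_v\ne a$, reversing $O$ if necessary. Take $t'\in B$ with $t'_x\neq t'_y$. By symmetry we may assume $t'_x\ne t'_v$, and by transitivity $t'_x=a$. As there is no algebraicity, there is an $e\neq a$ with $(t'_u,e)\in O$.

Let $v'$ be a new coordinate, and let $S(x,y,v,v')$ be the projection of $B\land O(u,v')$. Then $c=(t_v,t_v)$, $d=(t'_v,e)$ and $b=t'_y$ contradict Lemma~\ref{lem:gadget}.
\end{proof}

\begin{lemma}\label{lem:convex}
Every nonempty pp-definable relation $B$ has a tuple satisfying only the equalities that $B$ forces. In particular, an irredundant pp-definable relation has an injective tuple.
\end{lemma}
\begin{proof}
Choose $t\in B$ with as many distinct entries as possible. For all $u,v$ with $t_u\neq t_v$, add the constraint that $(u,v)$ lies in the orbit of $(t_u,t_v)$. By the choice of $t$, the resulting relation forces all equalities that hold in $t$. By repeated use of Lemma~\ref{lem:orbit}, so does $B$.
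\end{proof}

\begin{lemma}\label{lem:identify}
Let $B$ be a pp-definable relation that does not force $x=y$. If $B\land(z=z')$ has a tuple $t$ with $t_x\neq t_z$, then it does not force $x=y$.
\end{lemma}
\begin{proof}
Suppose that it does, and put $a=t_x$. The tuple $t$ shows that $B$ forces neither $x=z$ nor $x=z'$. By Lemma~\ref{lem:convex} there is a $t'\in B$ with $t'_x\notin\{t'_y,t'_z,t'_{z'}\}$, and by transitivity we may assume $t'_x=a$. Let $S$ be the projection of $B$ to $(x,y,z,z')$. Then $c=(t_z,t_z)$, $d=(t'_z,t'_{z'})$ and $b=t'_y$ contradict Lemma~\ref{lem:gadget}.
\end{proof}

\subsection{Relations that can be iterated}

The next lemma adapts Gumm's shifting principle for congruence modular varieties~\cite{Gumm}.

\begin{lemma}\label{lem:shift}
Let $\gamma$ be a pp-definable preorder on a nonempty relation $B$, with $\gamma\subseteq\eta_J$ and $\gamma\not\subseteq\eta_j$. Then $\eta_J\subseteq(\gamma\cup\eta_{J\cup\{j\}})^*$.
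\end{lemma}
\begin{proof}
Write $\delta=(\gamma\cup\eta_{J\cup\{j\}})^*$. Put $\Lambda_0=\eta_j$ and $\Lambda_{n+1}=\eta_j\circ\gamma\circ\Lambda_n$, composing from left to right. Every $\Lambda_n$ contains $\eta_j$, and their union is $B^2$ by Observation~\ref{obs:join}. We show $\eta_J\cap\Lambda_n\subseteq\delta$ by induction on $n$. The case $n=0$ is immediate.

Let $(a,b)\in\eta_J\cap\Lambda_{n+1}$, say $a\mathrel{\eta_j}s\mathrel{\gamma}s'\mathrel{\Lambda_n}b$. Put $c=a_J=b_J$ and $d=s_J$, and define
\[
R(x,y,x')\equiv (x_J=x'_J)\land\exists u,u'\,\bigl(x\mathrel{\eta_j}u\mathrel{\gamma}u'\mathrel{\Lambda_n}x'\ \land\ u_J=y\bigr).
\]
Taking $u=u'=x$ gives $(a,c,a),(b,c,b)\in R$. Taking $(u,u')=(s,s')$ gives $(a,d,b)\in R$, and taking $u=u'=s$ gives $(a,d,a)\in R$. As there is no tolerant switch, $R_c$ has a path from $a$ to $b$.

All tuples on this path restrict to $c$ on $J$. So do their witnesses $u$ and $u'$, because $\gamma\subseteq\eta_J$. Hence each arc consists of a step in $\eta_{J\cup\{j\}}$, a step in $\gamma$ and a step in $\eta_J\cap\Lambda_n$. By induction it lies in $\delta$.
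\end{proof}

\begin{lemma}\label{lem:preorder}
Every pp-definable preorder $\preceq$ on a nonempty relation $B\subseteq D^m$ equals $\eta_I$ for some $I\subseteq[m]$.
\end{lemma}
\begin{proof}
After dropping duplicate coordinates we may assume that $B$ is irredundant, so it has an injective tuple $t$. Let $I=\{i:{\preceq}\subseteq\eta_i\}$, and consider $J\supseteq I$ and $j\notin J$.

View $\preceq$ as a relation on $2m$ coordinates $x_1,\dots,x_m,x'_1,\dots,x'_m$. It does not force $x_j=x'_j$. Add the equalities $x_i=x'_i$ for $i\in J$, one at a time. The tuple $(t,t)$ always remains, and $t_j\ne t_i$. So by Lemma~\ref{lem:identify} the equality $x_j=x_j'$ never becomes forced. Thus $\gamma={\preceq}\cap\eta_J$ is not contained in $\eta_j$, and Lemma~\ref{lem:shift} gives
\begin{equation}\label{eq:step}
\eta_J\subseteq({\preceq}\cup\eta_{J\cup\{j\}})^*.
\end{equation}
It follows that $({\preceq}\cup\eta_J)^*$ is the same for all $J\supseteq I$. For $J=I$ it is $\eta_I$, and for $J=[m]$ it is $\preceq$.
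\end{proof}

A relation $\rho\subseteq B\times B$ is \emph{subdirect} if both its projections equal $B$.

\begin{lemma}\label{lem:subdirect}
Let $\rho\subseteq B\times B$ be nonempty, pp-definable and subdirect. Then the idempotent power of $\rho$ equals $\eta_I$ for some $I$.
\end{lemma}
\begin{proof}
We may assume that $\rho$ is idempotent. Let $L=\{t:t\mathrel\rho t\}$. Every $t\in B$ starts an infinite $\rho$-walk. By NSOP some step of this walk is reversible, so $t\mathrel\rho v$ for some $v\in L$. Likewise $u\mathrel\rho t$ for some $u\in L$.

The restriction of $\rho$ to $L$ is a pp-definable preorder, so it is symmetric by Lemma~\ref{lem:preorder}. Therefore $t\mathrel\rho v\mathrel\rho u\mathrel\rho t$, and $t\in L$. Hence $L=B$, and Lemma~\ref{lem:preorder} applies to $\rho$.
\end{proof}

\subsection{Equalities cannot be derived}\label{sec:derived}

Lemma~\ref{lem:identify} leaves open the possibility that $z=z'$ forces a third coordinate to take the same value, as happens for $\mathsf{ODD}_3$. We now exclude this. Call a reflexive binary relation on $D$ \emph{nontrivial} if it is not equality.

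\begin{lemma}\label{lem:least}
There is a least nontrivial reflexive pp-definable binary relation $P_0$ on $D$.
\end{lemma}
\begin{proof}
There are finitely many such relations and $D^2$ is one of them, so it suffices to show that the intersection of two of them, $P$ and $Q$, is nontrivial. Suppose not. On the set of pairs $Q$, let $\rho$ relate $(y,u)$ to $(y,v)$ whenever $P(u,v)$ holds. This relation is reflexive and preserves the first coordinate. It relates $(y,y)$ only to itself, because $P\cap Q$ is equality. As $Q$ is nontrivial, $\rho^*\ne\eta_1$. So $\rho^*$ is equality by Lemma~\ref{lem:preorder}.

This says that $Q(y,u)\land Q(y',v)\land P(u,v)$ forces $u=v$ once $y=y'$ is added. Without $y=y'$ it does not, since we may take $y=u$ and $y'=v$ for any $(u,v)\in P$. With $y=y'$ it has a solution with $u=v\neq y$. This contradicts Lemma~\ref{lem:identify}.
\end{proof}

\begin{lemma}\label{lem:odd}
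There is no irredundant pp-definable relation $T(z,z',x)$ that contains a constant tuple and in which $z=z'$ implies $x=z$.
\end{lemma}
\begin{proof}
Suppose that $T$ is such a relation. By transitivity it contains all constant tuples. Its projection to $(z,z')$ is reflexive and nontrivial, so it contains $P_0$. Take an injective orbit $O\subseteq P_0$. By Lemma~\ref{lem:orbit}, $T\land O(z,z')$ does not force $x=z'$. Hence the projection of $T\land P_0(z,z')$ to $(x,z')$ is reflexive and nontrivial, and contains $P_0$. So the relation
\[
T_0=T\land P_0(z,z')\land P_0(x,z')
\]
has projection $P_0$ on $(x,z')$. Any tuple of $T_0$ with $x\neq z'$ has $z\neq z'$. Thus the projection of $T_0$ to $(z,z')$ is also nontrivial, and it equals $P_0$ by minimality.

Let $\rho$ relate $(z,z')$ to $(x,z')$ whenever $(z,z',x)\in T_0$. It is subdirect on $P_0$, preserves the second coordinate, and relates a constant pair only to itself. By Lemma~\ref{lem:subdirect}, some power $\rho^q$ is equality on $P_0$. Then $\rho$ is a function. Indeed, if $s\mathrel\rho t$ and $s\mathrel\rho t'$, then $t\mathrel{\rho^{q-1}}s$, so $t\mathrel{\rho^q}t'$ and $t=t'$. So in $T_0$ the values of $z$ and $z'$ determine that of $x$. Since there is no algebraicity, $T_0$ has no injective tuple.

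On the other hand, take a tuple of $T_0$ with $x\ne z'$. Let $O_1,O_2\subseteq P_0$ be the orbits of its restrictions to $(z,z')$ and $(x,z')$, both of which are injective. By Lemmas~\ref{lem:orbit} and~\ref{lem:convex}, the relation $T\land O_1(z,z')\land O_2(x,z')$ has an injective tuple. This tuple lies in $T_0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:injective}
Every satisfiable instance whose relations are irredundant and pp-definable has an injective solution.
\end{lemma}
\begin{proof}
First give every argument position its own variable. By transitivity, the solution set is then irredundant. Now recover the instance by identifying two variables at a time. By Lemma~\ref{lem:convex} it suffices to show that each step preserves irredundance.

Let $B$ be irredundant, and suppose that the nonempty relation $B'=B\land(z=z')$ forces some equality $x=y$ with $x\notin\{z,z'\}$ and $y$ a coordinate other than $x$. By Lemma~\ref{lem:identify}, $B'$ forces $x=z$. Then the projection of $B$ to $(z,z',x)$ contradicts Lemma~\ref{lem:odd}.
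\end{proof}

\subsection{Structures with algebraicity}\label{sec:alg}

Here we drop the assumption on algebraicity and exclude all switches instead.

\begin{proof}[Proof of Lemma~\ref{lem:alg}]
We first show that the conclusion of Lemma~\ref{lem:preorder} still holds. With $\preceq$, $I$, $J$ and $j$ as in its proof, it suffices to establish~\eqref{eq:step}. Let $(a,b)\in\eta_J$. By Observation~\ref{obs:join} there is a walk $a=s_0,\dots,s_n=b$ whose steps alternate between $\preceq$ and $\eta_j$.

Let $R(x,y,x')$ state that there is such a walk of length $n$ from $x$ to $x'$, and that $y$ lists the restrictions of its $n+1$ tuples to $J$. Put $c=(a_J,\dots,a_J)$, and let $d$ list the restrictions of the $s_i$. Then $(a,c,a),(b,c,b),(a,d,b)\in R$. As there is no switch, $R_c$ has a path from $a$ to $b$. This gives a walk with all steps in $\preceq$ or $\eta_{J\cup\{j\}}$, which proves~\eqref{eq:step}.

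Now suppose that an element $x$ outside a tuple $\bar z$ has a finite orbit $\{x_1,\dots,x_q\}$ under the stabilizer of $\bar z$. Let $O$ be the orbit of $(\bar x,\bar z)$, where $\bar x=(x_1,\dots,x_q)$. On the orbit of $\bar x$, define
\[
\bar u\mathrel\rho\bar v\iff\exists\bar y\,\bigl(O(\bar u,\bar y)\land O(\bar v,\bar y)\bigr).
\]
Related tuples enumerate the same set, so $\rho^*$ has finite classes. Hence $\rho^*=\eta_I$ with $I\neq\emptyset$. The stabilizer of $\bar z$ maps $\bar x$ to related tuples, so it fixes $x_i$ for $i\in I$. Thus $q=1$.

So $x=F(\bar z)$ for a pp-definable function $F$ from the orbit of $\bar z$ onto $D$. The kernel of $F$ is a pp-definable equivalence relation with more than one class, so it is $\eta_K$ for some $K\ne\emptyset$. For $i\in K$, every automorphism fixing $x$ then fixes $z_i$. The relation ``every automorphism fixing $u$ fixes $v$'' is an invariant preorder. It is not $D^2$, as there are only finitely many orbits of pairs. By Observation~\ref{obs:join} it is equality, so $z_i=x$, a contradiction.
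\end{proof}

\section{Bounded Obstructions}\label{sec:obs}

We prove Theorem~\ref{thm:structure} and work under its assumptions. We first show that local consistency decides satisfiability. This supplies obstructions of bounded treewidth, and we then bound their size.

\subsection{Local consistency}

Let $V$ be a finite set of variables. A \emph{consistent family} assigns to each $S\subseteq V$ with $|S|\le w$ an irredundant pp-definable relation $H_S\subseteq D^S$, such that $H_S$ projects onto $H_{S'}$ whenever $S'\subseteq S$.

\begin{lemma}\label{lem:consistent}
For every consistent family there is a map $V\to D$ whose restriction to each $S$ lies in $H_S$.
\end{lemma}
\begin{proof}
Shrinking the relations, we may assume that the family is minimal under inclusion. Suppose that every $H_S$ is a single orbit, which is then injective. The orbits define a structure on $V$ in the signature of $\B$. All its substructures of size at most $w$ embed into $\B$. By the choice of $w$ the whole structure embeds, and by homogeneity the embedding is the required map.

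So suppose that some $H_S$ is not a single orbit. Call $(A,C)$ a \emph{restriction} if $C\subsetneq H_A$ is irredundant and pp-definable, and $C$ projects onto $H_{A'}$ for every $A'\subsetneq A$. Restrictions exist: take an injective orbit in $H_S$, and a minimal $A\subseteq S$ on which its projection is not $H_A$.

For a restriction $(A,C)$ and $S\supseteq A$, put $C^S=\{t\in H_S:t|_A\in C\}$. This relation is nonempty, and it is irredundant by Lemma~\ref{lem:injective}. Suppose that $C^S$ projects onto $H_{S'}$ for all $S\supseteq A$ and all $S'\subseteq S$ with $A\not\subseteq S'$. Then replacing $H_S$ by $C^S$ for all $S\supseteq A$ gives a smaller consistent family, which is impossible. Hence one of these projections is proper. Passing to a minimal subset $A'$ on which it is proper, we obtain a restriction $(A',C')$, where $A\not\subseteq A'$ and $C'$ is the projection of $C^S$ to $A'$.

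There are finitely many restrictions. So by repeating this step we find a cycle $(A_0,C_0),\dots,(A_n,C_n)=(A_0,C_0)$, with associated sets $S_i\supseteq A_i\cup A_{i+1}$. Define
\[
\rho_i=\{(t|_{A_i},t|_{A_{i+1}}):t\in H_{S_i}\},\qquad\rho=\rho_0\circ\dots\circ\rho_{n-1}.
\]
Then $\rho$ is subdirect on $H_{A_0}$, and the image of $C_0$ under $\rho$ is $C_0$. By Lemma~\ref{lem:subdirect}, some power $\rho^q$ equals $\eta_I$ with $I\subseteq A_0$. Thus $C_0$ is a union of $\eta_I$-classes, and its projection to $I$ is not $H_I$. By the definition of a restriction, $I=A_0$. So $\rho^q$ is equality.

However, $\rho^q$ is defined by a satisfiable chain of $qn$ atoms $H_{S_i}$, in which consecutive atoms share only their copies of $A_{i+1}$. Pick $v\in A_0\setminus A_1$. The first copy of $v$ is not passed on by the first atom, so it is a different variable from the last copy of $v$. By Lemma~\ref{lem:injective} the two copies can receive different values. So $\rho^q$ is not equality, a contradiction.
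\end{proof}

Call an instance \emph{narrow} if it has a tree decomposition with bags of size at most $w$, in which the variables of each constraint lie in a common bag.

\begin{lemma}\label{lem:unfold}
Let $I$ be an unsatisfiable instance over $\Gamma^\circ$. Then there are an unsatisfiable narrow instance $J$ over $\Gamma^\circ$ and a map from the variables of $J$ to those of $I$ that sends constraints to constraints.
\end{lemma}
\begin{proof}
For each set $S$ of at most $w$ variables, let $H_S$ initially consist of the assignments to $S$ that satisfy all constraints inside $S$. For $S'\subseteq S$, repeatedly remove from $H_S$ the assignments whose restriction is not in $H_{S'}$, and from $H_{S'}$ those with no extension in $H_S$. The process terminates, since all the relations are invariant.

At all times, $H_S$ is the projection to $S$ of the solution set of a narrow instance $J_S$. This instance has $S$ as a bag, and maps to $I$ by a map that is the identity on $S$. Indeed, each update corresponds to gluing copies of $J_S$ and $J_{S'}$ along $S'$.

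If no $H_S$ becomes empty, then all of them are irredundant by Lemma~\ref{lem:injective}. They form a consistent family, and Lemma~\ref{lem:consistent} gives a solution of $I$. So some $H_S$ becomes empty, and we take $J=J_S$.
\end{proof}

\subsection{Narrow obstructions are small}

\begin{lemma}\label{lem:small}
There is an $N$ such that every minimally unsatisfiable narrow instance $J$ over $\Gamma^\circ$ has at most $N$ constraints.
\end{lemma}
\begin{proof}
Take a rooted tree decomposition of $J$ in which each node has at most two children. Assign each constraint to a node whose bag contains its variables. By duplicating and pruning nodes, we can ensure that no node carries two constraints and that every leaf carries one. Pad the bags with fresh variables to size exactly $w$, and order each of them.

Call a node \emph{active} if it carries a constraint or has two children. If every path from the root has at most $M$ active nodes, then $J$ has fewer than $2^M$ constraints. So it suffices to bound the number of active nodes on a path.

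Let $p_1,p_2,\dots$ be active nodes on a path, listed from the root downwards, with bags $X_1,X_2,\dots$ For $i<j$, let $J_{ij}$ consist of the constraints in the subtree of $p_i$ that are not in the subtree of $p_j$. This set is nonempty because $p_i$ is active. Define
\[
\rho_{ij}=\{(\alpha(X_i),\alpha(X_j)):\alpha\text{ satisfies }J_{ij}\}\subseteq D^w\times D^w .
\]
The separation property of tree decompositions gives $\rho_{ik}=\rho_{ij}\circ\rho_{jk}$ for $i<j<k$.

There are finitely many invariant relations of arity $2w$. If the path has sufficiently many active nodes, then by Ramsey's theorem we may select six of them, renamed $p_1,\dots,p_6$, for which all $\rho_{ij}$ equal the same relation $\rho$. It satisfies $\rho\circ\rho=\rho$. The instance $J_{16}$ is a proper subinstance of $J$, so it is satisfiable, and $\rho\neq\emptyset$.

Let $B$ be the set of tuples that have both a $\rho$-predecessor and a $\rho$-successor. The middle tuple of any two consecutive $\rho$-steps lies in $B$. Therefore the restriction of $\rho$ to $B$ is nonempty, idempotent and subdirect. By Lemma~\ref{lem:subdirect} it equals $\eta_I$ for some $I\subseteq[w]$.

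By Lemma~\ref{lem:injective}, $J_{16}$ has an injective solution $\beta$. The tuples $\beta(X_2)$ and $\beta(X_5)$ lie in $B$ and are related by $\rho$, so they agree on $I$. Hence $X_2$ and $X_5$ have the \emph{same variables} in the positions of $I$.

By minimality, $J-J_{34}$ has a solution $\alpha$. It satisfies $J_{12}$, $J_{23}$, $J_{45}$ and $J_{56}$, so $\alpha(X_2),\alpha(X_5)\in B$. These two tuples agree on $I$, and so $(\alpha(X_2),\alpha(X_5))\in\rho=\rho_{25}$. Thus $J_{25}$ has a solution that agrees with $\alpha$ on $X_2\cup X_5$. The other variables of $J_{25}$ occur in no constraint outside $J_{25}$. Combining the two assignments gives a solution of $J$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $I$ be an unsatisfiable instance over $\Gamma^\circ$, and take $J$ from Lemma~\ref{lem:unfold}. A minimally unsatisfiable subinstance of $J$ is narrow, so it has at most $N$ constraints by Lemma~\ref{lem:small}. Its image is an unsatisfiable subinstance of $I$ with at most $N$ constraints.
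\end{proof}

\section{Discussion}\label{sec:disc}

For cores over primitive NSOP finitely bounded homogeneous structures, bounded strict width is the boundary of constant-factor FPT-approximability, and \djcut\ is the only algorithm required. For $(\NN,=)$ this recovers the approximation dichotomy of~\cite{OW} for languages with equality. We have not classified exact fixed-parameter tractability over the other structures. Nor have we treated languages that cannot express equality, where an implication such as $E(x,y)\to E(u,v)$ behaves like a Boolean clause on pairs of variables.

Neither primitivity nor NSOP can be dropped from the structure theorem. The language $(\QQ,<,=)$ has bounded strict width, yet directed cycles are obstructions of unbounded size. The same happens with odd cycles over two infinite cliques, using the relation of lying in different cliques. Imprimitive structures can also encode every finite-domain language. In particular, the question from~\cite{OW} on reducts of $(\NN,=)$ with constants is not answered here, although Theorem~\ref{thm:jonsson} gives a necessary condition for it.

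The natural next question is whether bounded strict width characterizes constant-factor FPT-approximability for cores over all finitely bounded homogeneous structures. A positive answer would need algorithms beyond \djcut. For instance, it would include \textsc{Directed Multicut}, which is a MinCSP over the random partial order.

\end{document}
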